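\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Nondegeneracy of largest subsolutions]{Nondegeneracy of largest subsolutions of the one-phase Bernoulli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perron's method produces two extremal solutions of the one-phase Bernoulli problem with coefficient $Q$. Caffarelli proved that the least supersolution grows linearly away from its free boundary. For the largest subsolution this was proved in the plane by Orcan-Ekmekci [\emph{Calc.\ Var.}\ 49 (2014)]. Two questions remained in dimensions $n\ge3$:
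\begin{itemize}
\item whether the largest subsolution is nondegenerate and has a regular free boundary;
\item whether the growth constant depends only on the bounds for $Q$, as homogenization requires.
\end{itemize}
The first answer is yes in every dimension: for H\"older continuous $Q$, the singular set has codimension at least five. The second answer is yes for $n=3$ and no for $n\ge4$. In the latter case the uniform estimate holds if $\sup Q/\inf Q<\sqrt{n/(n-2)}$, and it can fail as soon as this ratio exceeds $(n-2)/(n-3)$.

The proof couples the volume growth argument of Du, Pu and Yang for water waves with an isoperimetric inequality for the Newtonian energy of the perimeter measure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

Jets, cavities and liquid drops on a heterogeneous surface are all modelled by the one-phase Bernoulli problem
\begin{equation}\label{eq.problem}
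\left\{
\begin{aligned}
\Delta u&=0&&\text{in }\Omega\cap\{u>0\},\\
|\nabla u|&=Q(x)&&\text{on }\Omega\cap\partial\{u>0\}.
\end{aligned}\right.
\end{equation}
Here $\Omega\subset\R^n$ is open, $u\ge0$, and $Q$ is continuous with
\begin{equation}\label{eq.bounds}
0<\lambda\le Q\le\Lambda .
\end{equation}
We call $\Lambda/\lambda$ the \emph{contrast}. The free boundary is studied through the rescalings $u(x^0+rx)/r$ at its points $x^0$. Their limits are nontrivial when $u$ satisfies the \emph{nondegeneracy} estimate
\begin{equation}\label{eq.nondeg}
\sup_{B_r(x^0)}u\ge cr .
\end{equation}
The equation alone gives no uniform constant $c$. For $n\ge3$ and $Q\equiv n-2$, the bounded function $(1-|x|^{2-n})^+$ is an entire solution. We refer to \cite{KrW25} for the structure of solutions that may be degenerate.

Estimate \eqref{eq.nondeg} must therefore come from the way a solution is selected. Alt and Caffarelli \cite{AC81} proved it for energy minimizers. Kamburov and Wang \cite{KW24} proved it for stable classical solutions with constant $Q$, by an argument that also involves an isoperimetric inequality. The other classical selection principle is Perron's method, which for \eqref{eq.problem} goes back to Beurling \cite{Beu57}. It gives a least supersolution and a largest subsolution. Caffarelli \cite{Caf88} proved \eqref{eq.nondeg} for the least supersolution in every dimension. As for minimizers, the proof lowers the solution where it is small, and this operation is not available for the largest subsolution.

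Orcan-Ekmekci \cite{OE14} proved the nondegeneracy of largest subsolutions for $n=2$, for a class of operators containing the Laplacian. The zero set of a largest subsolution has no compact component, and in the plane this is a strong restriction. For $n\ge3$ it still allows a zero set made of thin tubes. The issue also arises in periodic homogenization \cite{CL07,Fel21}, where the two extremal solutions determine the endpoints of the pinning interval. There the coefficient is $Q(x/\varepsilon)$, and $c$ has to be independent of $\varepsilon$. In \cite{Fel21}, nondegeneracy of largest subsolutions is available only in the plane, unless the geometry is restricted. To our knowledge, the following questions have been open in every dimension $n\ge3$, the first even for constant $Q$.
\begin{enumerate}
\item[(Q1)] Is a largest subsolution nondegenerate, and is its free boundary regular?
\item[(Q2)] Can the constant in \eqref{eq.nondeg} be chosen to depend only on $n$, $\lambda$ and $\Lambda$?
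\end{enumerate}

Our starting point is the recent exclusion of cusps for extreme water waves by Du, Pu and Yang \cite{DPY26}. They bound the weighted perimeter of the fluid by the measure $\Delta u$, and bound $\Delta u(B_r)$ by the flux through $\partial B_r$. An isoperimetric inequality then gives a differential inequality for the volume of the fluid in $B_r$. No minimality is needed. Once the perimeter bound is established for viscosity subsolutions, their argument gives a density estimate for the positive phase in our problem.

For \eqref{eq.nondeg} we also need a density estimate for the zero phase $Z$. No flux passes through $Z$, so a different bound on $\Delta u$ is required. We use the fact that the Green energy of $\Delta u$ in a ball is at most $\Lambda^2$ times the volume of $Z$ in that ball. The matching isoperimetric inequality says that the Newtonian energy of the perimeter measure of a set is at least $n/(n-2)$ times its volume. If $\Lambda^2/\lambda^2<n/(n-2)$, the two bounds are compatible only when the volume $V(r)=|Z\cap B_r|$ satisfies a discrete form of $V'\ge cV^{1-1/n}$. This answers (Q1), since a continuous coefficient has contrast close to one on small balls. For $n=3$ we remove the restriction on the contrast, using that a tube in $\R^3$ is not thin at infinity. For $n\ge4$ a tube is thin, and it provides a counterexample to (Q2).

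Section~\ref{sec.main} contains the statements. In Section~\ref{sec.prelim} we prove the isoperimetric inequality and the estimates for the measure $\Delta u$. Sections~\ref{sec.I}, \ref{sec.II} and~\ref{sec.III} contain the proofs of the three theorems.

\section{Main results}\label{sec.main}

Throughout, $n\ge3$ and $Q\in C(\Omega)$ satisfies \eqref{eq.bounds}. For a continuous function $u\ge0$ on $\Omega$ we set
\[
A^u=\Omega\cap\overline{\{u>0\}},\qquad Z^u=\Omega\setminus A^u,\qquad F^u=\Omega\cap\partial\{u>0\}.
\]

\begin{definition}[Subsolutions]\label{def.sub}
A nonnegative $u\in C(\Omega)$ is a \emph{subsolution} of \eqref{eq.problem} if the following holds. Whenever $\varphi$ is $C^2$ and the restriction of $u-\varphi$ to $A^u$ has a local maximum at $x^0\in A^u$, either $\Delta\varphi(x^0)\ge0$, or
\[
u(x^0)=0\quad\text{and}\quad|\nabla\varphi(x^0)|\ge Q(x^0).
\]
\end{definition}

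\begin{definition}[Largest subsolutions]\label{def.largest}
A subsolution $u$ is a \emph{largest subsolution} in $\Omega$ if $v\le u$ for every subsolution $v$ that agrees with $u$ outside a compact subset of $\Omega$.
\end{definition}

\begin{remark}
This property passes to open subsets of $\Omega$. It holds for the supremum of all subsolutions below given Dirichlet data. It also holds, in $\{w>0\}$, for the supremum of all subsolutions below a supersolution $w$. See Remark~\ref{rem.perron}.
\end{remark}

Our first theorem is the uniform estimate.

\begin{maintheorem}\label{thm.I}
Let $u$ be a largest subsolution in $\Omega$. Assume that
\[
n=3\qquad\text{or}\qquad \frac{\Lambda^2}{\lambda^2}<\frac n{n-2}.
\]
There is $c=c(n,\Lambda/\lambda)>0$ such that, whenever $x^0\in F^u$ and $B_r(x^0)\subset\Omega$,
\begin{equation}\label{eq.main}
\sup_{B_r(x^0)}u\ge c\lambda r,\qquad
|\{u>0\}\cap B_r(x^0)|\ge cr^n,\qquad
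|Z^u\cap B_r(x^0)|\ge cr^n .
\end{equation}
Moreover, if $u(x)>0$, $d=\dist(x,F^u)<\infty$ and $B_{2d}(x)\subset\Omega$, then
\begin{equation}\label{eq.linear}
u(x)\ge c\lambda d .
\end{equation}
\end{maintheorem}

\begin{remark}
The modulus of continuity of $Q$ does not enter. In $\R^3$ the theorem thus applies to $Q(x/\varepsilon)$, uniformly in $\varepsilon$, for every continuous periodic $Q>0$. If the corresponding largest subsolutions converge locally uniformly to a nonzero limit in a connected domain, then their free boundaries converge as well (Proposition~\ref{prop.compact}).
\end{remark}

\begin{corollary}\label{cor.local}
Let $u$ be a largest subsolution, in any dimension and with any contrast. For each compact $K\subset\Omega$ there are $c,r_0>0$ such that \eqref{eq.main} holds for all $x^0\in F^u\cap K$ and $r<r_0$.
\end{corollary}

\begin{proof}
By uniform continuity, the contrast of $Q$ on $B_{r_0}(x^0)$ is at most $(n/(n-2))^{1/4}$ for all $x^0\in K$ if $r_0$ is small. Apply Theorem~\ref{thm.I} in this ball.
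\end{proof}

For $n\ge4$, a restriction on the contrast in Theorem~\ref{thm.I} is necessary.

\begin{maintheorem}\label{thm.II}
Let $n\ge4$ and $\kappa>(n-2)/(n-3)$. There is a smooth periodic $Q>0$ on $\R^n$ with $\max Q/\min Q=\kappa$ for which the bounded function
\[
u(y,t)=\bigl(1-|y|^{3-n}\bigr)^+,\qquad (y,t)\in\R^{n-1}\times\R,
\]
is a largest subsolution in $\R^n$. In particular, \eqref{eq.nondeg} fails for large $r$, whatever the constant $c>0$.
\end{maintheorem}

\begin{remark}
Let $\kappa_n$ be the supremum of the contrasts for which (Q2) has a positive answer. Then $\kappa_3=\infty$, while for $n\ge4$
\[
\sqrt{\frac n{n-2}}\le\kappa_n\le\frac{n-2}{n-3}.
\]
Hence $\kappa_n=1+1/n+O(n^{-2})$. We do not determine the exact value of $\kappa_n$ for $n\ge4$.
\end{remark}

Finally, largest subsolutions have the partial regularity that \cite{AC81,Wei99,CJK04,JS15} give for minimizers.

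\begin{maintheorem}\label{thm.III}
Let $Q$ be locally H\"older continuous, with any contrast, and let $u$ be a largest subsolution. There is a relatively closed set $\Sigma\subset F^u$ such that $F^u\setminus\Sigma$ is locally a $C^{1,\alpha}$ hypersurface, on which $|\nabla u|=Q$ in the classical sense. The set $\Sigma$ is empty if $n\le4$, and has Hausdorff dimension at most $n-5$ if $n\ge5$.
\end{maintheorem}

\section{Preliminaries}\label{sec.prelim}

We write $B_r=B_r(0)$ and $\omega_n=|B_1|$, and we drop the superscript from $A^u$, $Z^u$, $F^u$ when $u$ is fixed. For sets of finite perimeter we follow \cite{AFP00}. Let
\[
\Gamma(x)=\frac{|x|^{2-n}}{n(n-2)\omega_n},
\]
and let $G_B$ be the Green function of a ball $B$. For a nonnegative measure $\nu$ we put
\[
\|\nu\|_B^2=\int_B\int_B G_B(x,y)\dd\nu(x)\dd\nu(y).
\]
The quantity $\|\nu\|_B$ is monotone in $\nu$ and satisfies the triangle inequality.

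A subsolution $u$ is subharmonic in $\{u>0\}$, hence in $\Omega$. Thus $u\in W^{1,2}_{\rm loc}(\Omega)$, and $\mu=\Delta u$ is a nonnegative Radon measure. The mean value $m_x(s)$ of $u$ on $\partial B_s(x)$ satisfies
\begin{equation}\label{eq.mean}
m_x(s)=u(x)+\int_0^s\frac{\mu(B_\rho(x))}{n\omega_n\rho^{n-1}}\dd\rho .
\end{equation}

We begin with the isoperimetric inequality. The reflection kernel in its proof is borrowed from H\'elein's calibration proof of the planar isoperimetric inequality \cite{Hel94}. The constant is optimal, as one sees by taking $f=\chi_{B_1}$ and letting $\ell\to\infty$.

\begin{lemma}\label{lem.iso}
Let $f\in BV(\R^n)$ be bounded with compact support, and let $\ell>0$. Then
\begin{equation}\label{eq.iso}
\begin{aligned}
\frac n{n-2}\int f^2\dd x\le{}&\iint_{|x-y|<\ell}\Gamma(x-y)\dd|\nabla f|(x)\dd|\nabla f|(y)\\
&+C(n)\ell^{-n}\Bigl(\int|f|\dd x\Bigr)^2 .
\end{aligned}
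\end{equation}
\end{lemma}

\begin{proof}
The matrix $R(z)=I-2z\otimes z/|z|^2$ is orthogonal. In the sense of distributions,
\[
\Div\bigl(|z|^{2-n}R(z)\bigr)=-n\frac z{|z|^n},\qquad \Div\frac z{|z|^n}=n\omega_n\delta_0 .
\]
Fix $\vartheta\in C_c^\infty(B_{1/2};[0,1])$ equal to one near the origin, and let $K(z)=\vartheta(z/\ell)\Gamma(z)R(z)$. Then
\[
-\partial_i\partial_jK_{ij}=\frac n{n-2}\,\delta_0+k_\ell,
\]
where $k_\ell$ is smooth and $|k_\ell|\le C(n)\ell^{-n}$. For $g\in C_c^\infty(\R^n)$, two integrations by parts give
\[
\iint\nabla g(x)\cdot K(x-y)\nabla g(y)\dd x\dd y=\frac n{n-2}\int g^2\dd x+\int g\,(k_\ell*g)\dd x .
\]
Take $g=f*\rho_\varepsilon$, with a radial mollifier $\rho_\varepsilon$ supported in $B_\varepsilon$ and $\varepsilon<\ell/4$. The operator norm of $K$ is at most $\Gamma\chi_{B_{\ell/2}}$. Since $\Gamma$ is superharmonic, $(\Gamma\chi_{B_{\ell/2}})*\rho_\varepsilon*\rho_\varepsilon\le\Gamma\chi_{B_\ell}$. The left-hand side is therefore bounded by the double integral in \eqref{eq.iso}. Now let $\varepsilon\to0$.
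\end{proof}

Next we turn maximality into an energy inequality. The link between extremal solutions and one-sided minimizers is a familiar one; see \cite{FKP23,Vel23} for one-sided minimality in this problem. We include a proof because we need a version that involves only the open set $Z^u$.

\begin{lemma}\label{lem.lift}
Let $u$ be a subsolution and $B\Subset\Omega$ a ball. There is a subsolution $v\ge u$, equal to $u$ outside $B$, such that
\begin{equation}\label{eq.outward}
\int_B\bigl(2\nabla v\cdot\nabla f+|\nabla f|^2\bigr)\dd x+\int_{Z^u\cap\{f>0\}}Q^2\dd x\ge0
\end{equation}
for every nonnegative $f\in W_0^{1,2}(B)$. The interior modulus of continuity of $v$ in $B$ depends only on $n$, $\Lambda$, $B$ and $\sup_Bu$.
\end{lemma}

\begin{proof}
By the direct method, the functional
\[
I(v)=\int_B|\nabla v|^2\dd x+\int_{Z^u\cap B\cap\{v>0\}}Q^2\dd x
\]
has a minimizer among all $v\in u+W_0^{1,2}(B)$ with $v\ge u$. Extend $v$ by $u$ outside $B$. Comparison with $v+f$ gives \eqref{eq.outward}.

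\smallskip\noindent\emph{Step 1. $v$ is subharmonic in $\Omega$.}
Let $0\le\zeta\in C_c^\infty(\Omega)$, $t>0$ and $g=v-t\zeta$. Since $u$ is subharmonic and $(u-g)^+$ has compact support,
\[
\int\bigl(|\nabla\max\{g,u\}|^2-|\nabla g|^2\bigr)=\int\bigl(2\nabla u\cdot\nabla(u-g)^+-|\nabla(u-g)^+|^2\bigr)\le0 .
\]
The function $\max\{g,u\}$ is admissible and at most $v$, so its Dirichlet energy is at least that of $v$. Hence $\int(|\nabla g|^2-|\nabla v|^2)\ge0$. Letting $t\to0$ gives $\Delta v\ge0$.

\smallskip\noindent\emph{Step 2. $v$ is continuous.}
Let $B'\subset B$ be a ball and $h$ the harmonic replacement of $v$ in $B'$. Then $f=h-v\ge0$ is the Green potential of $\Delta v$ in $B'$, and $\int\nabla v\cdot\nabla f=-\int|\nabla f|^2$. So \eqref{eq.outward} gives
\begin{equation}\label{eq.energy.v}
\|\Delta v\|_{B'}^2=\int_{B'}|\nabla(h-v)|^2\dd x\le\Lambda^2|Z^u\cap B'| .
\end{equation}
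As $G_{B_{2s}}\ge c(n)s^{2-n}$ on $B_s\times B_s$, we deduce that
\begin{equation}\label{eq.growth}
\Delta v(B_s(x))\le C(n)\Lambda s^{n-1}\qquad\text{if }B_{2s}(x)\subset B .
\end{equation}
The potential of a measure with this growth is H\"older continuous. Since $0\le v\le\sup_Bu$, this gives the interior modulus of continuity. Finally, $v$ lies between $u$ and the harmonic replacement of $u$ in $B$, so it is continuous across $\partial B$.

\smallskip\noindent\emph{Step 3. $v$ is a subsolution.}
Suppose that $v-\varphi$, restricted to $A^v$, has a local maximum equal to zero at $x^0$, and that $\Delta\varphi(x^0)<0$. By Step~1, $v(x^0)=0$. If $x^0\in A^u$, then $u-\varphi$ has a local maximum on $A^u$ at $x^0$, and so $|\nabla\varphi(x^0)|\ge Q(x^0)$.

Suppose instead that $x^0\in Z^u$ and $|\nabla\varphi(x^0)|<Q(x^0)$. Add $|x-x^0|^4$ to $\varphi$. In a small ball $N\subset Z^u$ centered at $x^0$ we then have $\Delta\varphi<0$ and $|\nabla\varphi|<Q$, and $v\le\varphi-|x-x^0|^4$ on $A^v\cap N$. For small $\delta>0$, put $\psi=\varphi-\delta$ and $f=(v-\psi^+)^+\chi_N$. The function $f$ is compactly supported in $N$, vanishes outside $B$, and is not identically zero. Thus $v-f$ is admissible. Since $v-f=\psi^+$ on $\{f>0\}$,
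\begin{align*}
I(v)-I(v-f)={}&-2\int f\Delta\psi+\int_{\{\psi>0\}}|\nabla f|^2\\
&+\int_{\{f>0,\ \psi\le0\}}\bigl(|\nabla f|^2-2\nabla\psi\cdot\nabla f+Q^2\bigr).
\end{align*}
The first term is positive, and the last integrand is at least $Q^2-|\nabla\psi|^2>0$. This contradicts the minimality of $v$.
\end{proof}

We call a subsolution $u$ \emph{outward minimizing} if \eqref{eq.outward} holds with $v=u$ in every ball $B\Subset\Omega$. By Lemma~\ref{lem.lift}, \emph{every largest subsolution is outward minimizing}.

\begin{remark}\label{rem.perron}
Let $w\in C(\Omega)$ be nonnegative and superharmonic in $\{w>0\}$. For instance, $w$ may be a supersolution or the harmonic extension of Dirichlet data. Let $u$ be the supremum of all subsolutions below $w$. In a ball $B\Subset\{w>0\}$, Lemma~\ref{lem.lift} replaces each of them by a larger one. The new subsolutions are still below $w$, and they have a common modulus of continuity. Hence $u$ is continuous in $\{w>0\}$, and also on $\{w=0\}$ because $0\le u\le w$. A continuous supremum of subsolutions is a subsolution, by the usual perturbation of a strict maximum. The maximum principle then shows that $u$ is a largest subsolution in $\{w>0\}$.
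\end{remark}

\begin{lemma}\label{lem.measure}
Let $u$ be an outward minimizing subsolution and $\mu=\Delta u$.
\begin{enumerate}
\item[(i)] The measure $\mu$ is supported on $F$, and every ball centered on $F$ meets $Z$.
\item[(ii)] If $B\Subset\Omega$ is a ball and $h$ is the harmonic replacement of $u$ in $B$, then
\begin{equation}\label{eq.energy}
\|\mu\|_B^2=\int_Bh\dd\mu\le\Lambda^2|Z\cap B| .
\end{equation}
\item[(iii)] If $x^0\in F$ and $B_R(x^0)\subset\Omega$, then $u$ is Lipschitz in $B_{R/8}(x^0)$ with constant $L=C(n)\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Estimates \eqref{eq.energy.v} and \eqref{eq.growth} hold with $v=u$. If a ball $B\Subset\Omega$ does not meet $Z$, then $\mu(B)=0$. So $u$ is harmonic and not identically zero in $B$, and therefore positive there. This proves (i). Then (ii) follows, since $\|\mu\|_B^2=\int_B(h-u)\dd\mu$ and $u=0$ on $F$.

For (iii), let $x\in B_{R/8}(x^0)$ with $u(x)>0$. Let $y$ be a nearest zero of $u$ and $d=|x-y|$. Then $B_{4d}(y)\Subset\Omega$, so \eqref{eq.mean} and \eqref{eq.growth} give $m_y(2d)\le C\Lambda d$. By the Poisson formula, $u(x)\le C\Lambda d$. As $u$ is positive and harmonic in $B_d(x)$, we obtain $|\nabla u(x)|\le nu(x)/d\le C\Lambda$.
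\end{proof}

The next lemma corresponds to the perimeter bound of \cite{DPY26}, and it uses their cutoff near the zero level. Their proof relies on the domain variation identity, which we do not have at this stage. We use a sup-convolution by cones in its place.

\begin{lemma}\label{lem.perimeter}
Let $u$ be an outward minimizing subsolution. Then $Z$ has locally finite perimeter in $\Omega$, and $\sigma=|\nabla\chi_Z|$ satisfies
\begin{equation}\label{eq.perimeter}
\lambda\sigma\le\mu .
\end{equation}
\end{lemma}

\begin{proof}
Fix an open set $U\Subset\Omega$ and $0<\lambda'<\lambda$. For small $\delta>0$ and $x\in U$, let
\[
v(x)=\max\bigl\{u(y)+\lambda'(\delta-|x-y|):\ y\in A,\ |x-y|\le\delta\bigr\},
\]
with $v(x)=0$ if there is no such $y$. Below, $y$ denotes a maximizer for $x$.

First, $v$ is locally Lipschitz. Let $L_1$ be a Lipschitz constant of $u$ near $\overline U$, and let $e$ be a small vector. If $u(y)>L_1|e|$, then $y+e$ competes for $x+e$. Otherwise we use $v(x+e)\ge\lambda'(\delta-|x+e-y|)$. In both cases $v(x+e)\ge v(x)-(L_1+\lambda')|e|$.

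Second, $v$ is subharmonic. Let $\varphi\in C^2$ touch $v$ from above at a point $x$ with $v(x)>0$, and suppose that $\Delta\varphi(x)<0$. The function $z\mapsto u(z)-\varphi(z+x-y)$ has a local maximum on $A$ at $y$. Hence $u(y)=0$ and $|\nabla\varphi(x)|\ge\lambda$. Since $v(x)>0$, we have $|x-y|<\delta$. So $\varphi(z)\ge\lambda'(\delta-|z-y|)$ near $x$, with equality at $x$. This forces $|\nabla\varphi(x)|\le\lambda'$, a contradiction.

Third, if $0<v(x)<\lambda'\delta$, then $y\ne x$, and moving $x$ toward $y$ increases $v$ at rate at least $\lambda'$. Thus $|\nabla v|\ge\lambda'$ almost everywhere in $\{0<v<\lambda'\delta\}$.

Let $\eta(s)=\min\{s/(\lambda'\delta),1\}$ and $\Theta(s)=\int_0^s\eta$. For $0\le\zeta\in C_c^\infty(U)$, testing $\Delta v\ge0$ with $\zeta\eta(v)$ gives
\[
\lambda'\int\zeta|\nabla\eta(v)|\le\int\zeta\eta'(v)|\nabla v|^2\le-\int\eta(v)\nabla v\cdot\nabla\zeta=\int\Theta(v)\Delta\zeta .
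\]
We have $\eta(v)=1$ on $A$, and $\eta(v)=0$ at distance greater than $\delta$ from $A$. As $\delta\to0$, therefore, $\eta(v)\to\chi_A$ pointwise, while $\Theta(v)\to u$ uniformly. Lower semicontinuity gives $\lambda'\int\zeta\dd\sigma\le\int\zeta\dd\mu$. Let $\lambda'\to\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm.I}}\label{sec.I}

We first bound the volume of $A$ from below by the flux argument. We then prove a growth inequality for the volume of $Z$, separately for small contrast and for $n=3$, and integrate it. The two volume bounds give a lower bound for the perimeter, hence for $\mu$, hence for $u$. For later use we work under the following hypothesis, which is weaker than that of Theorem~\ref{thm.I}.
\begin{enumerate}
\item[(H)] Either $u$ is an outward minimizing subsolution and $\Lambda^2/\lambda^2<n/(n-2)$, or $u$ is a largest subsolution and $n=3$.
\end{enumerate}
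Dividing $u$ and $Q$ by $\lambda$, we assume $\lambda=1$. We also assume $0\in F$ and $B_R\subset\Omega$, so that $u$ is $L$-Lipschitz in $B_{R/8}$. Set
\[
V(r)=|Z\cap B_r|,\qquad V(r)=0\ \text{ for }r\le0 .
\]
By Lemma~\ref{lem.measure}(i), $V(r)>0$ for every $r>0$.

The first lemma is the argument of \cite{DPY26} with constant weight.

\begin{lemma}\label{lem.flux}
For $0<r<R/8$ we have $|A\cap B_r|\ge\omega_n(1+L)^{-n}r^n$.
\end{lemma}

\begin{proof}
The function $W(r)=|A\cap B_r|$ is positive and absolutely continuous. Since $\nabla u=0$ in $Z$, for almost every $r$ we have
\[
\sigma(B_r)\le\mu(B_r)=\int_{\partial B_r}\nabla u\cdot\frac x{|x|}\dd\cH^{n-1}\le LW'(r).
\]
For almost every $r$, the perimeter of $A\cap B_r$ is $\sigma(B_r)+W'(r)$. The classical isoperimetric inequality gives $n\omega_n^{1/n}W^{1-1/n}\le(1+L)W'$, and we integrate.
\end{proof}

For the zero phase, our goal is to find $N>0$ and $\theta\in(0,1)$, depending only on $n$ and $\Lambda$, such that
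\begin{equation}\label{eq.step}
V\bigl(r-NV(r)^{1/n}\bigr)\le\theta V(r)\qquad\text{for }0<r<R/8 .
\end{equation}

\begin{proposition}\label{prop.small}
If $u$ is outward minimizing and $\Lambda^2<n/(n-2)$, then \eqref{eq.step} holds.
\end{proposition}

\begin{proof}
Write $V=V(r)$ and $B=B_r$. For $K>1$ to be chosen, set
\[
\ell=KV^{1/n},\qquad t=K^2V^{1/n},\qquad N=2K^2 .
\]
We may assume $r>2t$. Take $\zeta\in C_c^\infty(B_{r-t};[0,1])$ with $\zeta=1$ on $B_{r-2t}$ and $|\nabla\zeta|\le2/t$, and let $f=\zeta\chi_Z$.

\smallskip\noindent\emph{Step 1. The energy of $|\nabla f|$.}
By \eqref{eq.perimeter},
\[
|\nabla f|\le\mu+2t^{-1}\chi_{Z\cap B}\dd x\qquad\text{in }B .
\]
Since $\Gamma*\chi_E\le C|E|^{2/n}$ for every measurable set $E$, we have $\|\chi_{Z\cap B}\dd x\|_B^2\le CV^{1+2/n}$. With \eqref{eq.energy} and the triangle inequality, this gives
\[
\bigl\||\nabla f|\bigr\|_B\le(\Lambda+CK^{-2})V^{1/2}.
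\]

\smallskip\noindent\emph{Step 2. Comparison of kernels.}
If $x\in B_{r-t}$, then $\Gamma(x-\cdot)\le\Gamma(te_1)$ on $\partial B$. For $|x-y|<\ell$, the maximum principle gives
\[
G_B(x,y)\ge\Gamma(x-y)-\Gamma(te_1)\ge(1-K^{2-n})\Gamma(x-y).
\]

\smallskip\noindent\emph{Step 3. The isoperimetric inequality.}
We have $\int f^2\ge V(r-2t)$ and $\int|f|\le V$. Lemma~\ref{lem.iso} and the previous steps yield
\[
\frac n{n-2}V(r-2t)\le\left(\frac{(\Lambda+CK^{-2})^2}{1-K^{2-n}}+CK^{-n}\right)V .
\]
The bracket tends to $\Lambda^2<n/(n-2)$ as $K\to\infty$. A large $K$ gives \eqref{eq.step}.
\end{proof}

In dimension three, the next lemma replaces the constant $n/(n-2)$ by an arbitrarily large one.

\begin{lemma}\label{lem.tube}
Let $n=3$ and let $u$ be a largest subsolution. Given $c_1,M>0$, there is $K=K(c_1,M,L)\ge2$ with the following property. Suppose that $u$ is $L$-Lipschitz in $B_{K\rho}(x)\Subset\Omega$, that $u(x)=0$, and that $\mu(B_\rho(x))\ge c_1\rho^2$. Then $m_x(K\rho)\ge M\rho$.
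\end{lemma}

\begin{proof}
Rescale so that $x=0$ and $\rho=1$, and write $m=m_0$. By \eqref{eq.mean}, $m$ is nondecreasing and $m(2)\ge c_1/(8\pi)$.

Every sphere $\partial B_s$ with $s\le K$ contains a zero of $u$. Otherwise, replacing $u$ in $B_s$ by its harmonic replacement would give a subsolution that is positive at the origin, against Definition~\ref{def.largest}.

Let $S\ge2$ be an integer and $T=4S^2$, and suppose that $2T\le K$. For $j=S,\dots,S^2$, choose a zero $z_j\in\partial B_j$. Let $h$ be the harmonic replacement of $u$ in $B_T$. By Harnack's inequality, $h\ge m(T)/5$ in $B_{T/2}$. Fix $\tau\in(0,1]$ with $L\tau\le c_1/(80\pi)$. Then $u\le m(T)/10$ on $B_\tau(z_j)$, and so
\[
\frac{m(T)}{10}\le h(z)-u(z)\le\int_{B_T}\Gamma(z-y)\dd\mu(y)\qquad\text{for }z\in B_\tau(z_j).
\]
The average of $\Gamma(\cdot-y)$ over $B_\tau(z_j)$ is at most $C_\tau/(1+|j-|y||)$. Average the last display over this ball, multiply by $1/j$, and sum over $j$. This gives
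\begin{equation}\label{eq.sum}
m(T)\log S\le C_\tau\int_{B_T}\sum_{j=S}^{S^2}\frac1{j\,(1+|j-|y||)}\dd\mu(y).
\end{equation}
Put $p=\max\{|y|,S\}$. The indices with $|j-|y||\ge p/4$ contribute at most $Cp^{-1}\log S$ to the sum. The other indices satisfy $j\ge3p/4$, and there are at most $S^2$ of them, so they also contribute at most $Cp^{-1}\log S$. On the other hand, \eqref{eq.mean} gives
\[
m(2T)-m(S)=\frac1{4\pi}\int_{B_{2T}}\Bigl(\frac1p-\frac1{2T}\Bigr)\dd\mu\ge\frac1{8\pi}\int_{B_T}\frac{\dd\mu}p .
\]
Thus \eqref{eq.sum} implies $m(S)\le m(T)\le C_\tau(m(2T)-m(S))$. In other words,
\[
m(8S^2)\ge(1+c_2)m(S),\qquad c_2=c_2(c_1,L)>0 .
\]
Let $S_0=2$ and $S_{k+1}=8S_k^2$. We may take $K=S_k$ for any $k$ with $(1+c_2)^kc_1\ge8\pi M$.
\end{proof}

\begin{proposition}\label{prop.three}
If $n=3$ and $u$ is a largest subsolution, then \eqref{eq.step} holds for every $\Lambda$.
\end{proposition}

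\begin{proof}
By the relative isoperimetric inequality, there is an absolute constant $c_1>0$ such that $\sigma(B_\rho(x))\ge c_1\rho^2$ whenever $Z$ fills exactly half of $B_\rho(x)\subset\Omega$. Let $M$ be large, let $K$ be given by Lemma~\ref{lem.tube}, and define $\rho_0$ by $|B_{\rho_0}|=2V(r)$. We may assume $r>K\rho_0$.

Let $x\in Z\cap B_{r-K\rho_0}$. The open set $Z$ contains all small balls centered at $x$, and it fills at most half of $B_{\rho_0}(x)$. So it fills exactly half of $B_\rho(x)$ for some $\rho=\rho(x)\le\rho_0$. By \eqref{eq.perimeter} and Lemma~\ref{lem.tube},
\[
\mu(B_\rho(x))\ge c_1\rho^2,\qquad m_x(K\rho)\ge M\rho .
\]
Let $h\ge u$ be the harmonic replacement of $u$ in $B_r$. The mean value property gives $h(x)\ge M\rho$, and Harnack's inequality gives $h\ge M\rho/5$ on $B_\rho(x)$.

By Vitali's lemma, we can select disjoint balls $B_{\rho_i}(x_i)$ of this kind whose fivefold enlargements cover $Z\cap B_{r-K\rho_0}$. From \eqref{eq.energy},
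\[
\Lambda^2V(r)\ge\int_{B_r}h\dd\mu\ge\frac{c_1M}5\sum_i\rho_i^3\ge\frac{c_1M}{625\,\omega_3}V(r-K\rho_0).
\]
Choosing $M=1250\,\omega_3\Lambda^2/c_1$ gives \eqref{eq.step} with $\theta=1/2$.
\end{proof}

\begin{lemma}\label{lem.integrate}
Under \textup{(H)}, the estimates \eqref{eq.main} hold. Moreover,
\begin{equation}\label{eq.mu.lower}
\mu(B_r)\ge cr^{n-1}\qquad\text{for }0<r<R/8 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $r<R/8$. Set $r_0=r$ and $r_{k+1}=r_k-NV(r_k)^{1/n}$. By \eqref{eq.step}, $V(r_k)\le\theta^kV(r)$. Hence the radii decrease to a limit
\[
r_\infty\ge r-\frac{N}{1-\theta^{1/n}}V(r)^{1/n},
\]
and $V(r_\infty)=0$. Since $V$ is positive at positive radii, $r_\infty\le0$. This means that $V(r)\ge cr^n$.

Together with Lemma~\ref{lem.flux} and the relative isoperimetric inequality, this gives $\sigma(B_r)\ge cr^{n-1}$. Then \eqref{eq.mu.lower} follows from \eqref{eq.perimeter}. By \eqref{eq.mean}, there is a point of $\partial B_{R/16}$ where $u\ge cR$. By the Lipschitz bound, $u$ is positive in a ball of radius $c'R$ around that point. We have proved \eqref{eq.main} for the arbitrary ball $B_R\subset\Omega$.
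\end{proof}

It remains to prove \eqref{eq.linear}. We use a compactness property, which will be needed again in Section~\ref{sec.III}. Relatively closed sets are said to converge if they converge in the sense of Kuratowski in $\Omega$.

\begin{proposition}\label{prop.compact}
Let $\Omega$ be connected, and let $u_j$ satisfy \textup{(H)} with coefficients $Q_j$ and fixed $\lambda,\Lambda$. Suppose that $u_j\to u\not\equiv0$ locally uniformly. Then $F^{u_j}\to F^u$ and $A^{u_j}\to A^u$. The set $F^u$ has locally finite $\cH^{n-1}$ measure, and $\chi_{Z^{u_j}}\to\chi_{Z^u}$ almost everywhere.
\end{proposition}

\begin{proof}
It suffices to argue along a subsequence, so assume $F^{u_j}\to F_*$. On a connected compact subset of $\Omega\setminus F_*$, the function $u_j$ is either positive or identically zero when $j$ is large. After a diagonal extraction, the alternative depends only on the component of $\Omega\setminus F_*$. Thus $\Omega\setminus F_*$ splits into three open sets:
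\begin{itemize}
\item $P$, where $u>0$;
\item $Z_*$, where locally $u_j\equiv0$ for large $j$;
\item $D$, where locally $u_j>0$ for large $j$, but $u\equiv0$.
\end{itemize}
We must show that $D$ is empty.

Let $x\in F_*$. Passing to the limit in Lemma~\ref{lem.measure}(iii) and Lemma~\ref{lem.integrate}, we find that $u$ is Lipschitz near $x$ and vanishes at $x$. We also find, for small $r$,
\[
\sup_{B_r(x)}u\ge cr,\qquad\Delta u(B_r(x))\ge cr^{n-1}.
\]
Hence $F_*=F^u$, this set has locally finite $\cH^{n-1}$ measure, and $P$ has positive lower density at each of its points. In particular $|F_*|=0$, so $\chi_{Z^{u_j}}\to\chi_{Z_*}$ almost everywhere. By \eqref{eq.main}, $Z_*$ also has positive lower density at each point of $F_*$.

The boundaries of $P$, $Z_*$ and $D$ in $\Omega$ lie in $F_*$, so these sets have locally finite perimeter. By Federer's theorem \cite[Theorem~3.61]{AFP00}, each of them has density $0$, $1/2$ or $1$ at $\cH^{n-1}$-almost every point. At almost every point of $F_*$, the sets $P$ and $Z_*$ must then both have density $1/2$, and $D$ has density $0$. So $D$ has zero perimeter in $\Omega$. Since $\Omega$ is connected and $P\ne\varnothing$, it follows that $D=\varnothing$. Therefore $Z_*=Z^u$ and $A^u=P\cup F_*$, and all the assertions follow.
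\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.I}]
Estimates \eqref{eq.main} were proved in Lemma~\ref{lem.integrate}. Suppose that \eqref{eq.linear} holds with no constant $c(n,\Lambda/\lambda)$. After rescaling, there are largest subsolutions $u_j$ in $B_2(x_j)$, with $\lambda=1$ and the same $\Lambda$, such that
\[
|x_j|=1,\qquad 0\in F^{u_j},\qquad u_j>0\ \text{ in }B_1(x_j),\qquad u_j(x_j)\to0 .
\]
Along a subsequence, $x_j\to x$ and $u_j\to u$ uniformly in $B_{1/8}$. By \eqref{eq.main}, $u\not\equiv0$. By Harnack's inequality, $u=0$ on the nonempty open set $B_1(x)\cap B_{1/8}$. But each point of this set belongs to $\{u_j>0\}$ for large $j$. This contradicts Proposition~\ref{prop.compact}.
\end{proof}

\section{Proof of Theorem~\ref{thm.II}}\label{sec.II}

We take $Q$ large inside the tube $\{|y|<1\}$. A barrier with a rounded tip can then slide along the tube, and this prevents any subsolution from filling it.

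\begin{proof}[Proof of Theorem~\ref{thm.II}]
Choose $0<\lambda<n-3$ and $\Lambda>n-2$ with $\Lambda/\lambda=\kappa$. Then choose $0<a<1$ and $\beta>n-2$ with $\beta/a<\Lambda$. Let $q\colon[0,\infty)\to[\lambda,\Lambda]$ be smooth, with
\begin{gather*}
q=\Lambda\ \text{ on }[0,a],\qquad q(b)>\frac{n-3}b\ \text{ for }a\le b<1,\\
q(1)=n-3,\qquad q=\lambda\ \text{ on }[2,\infty).
\end{gather*}
Set $Q(y,t)=q(\dist(y,5\mathbb Z^{n-1}))$. This function is smooth and periodic. The function $u$ is a classical solution of \eqref{eq.problem}, hence a subsolution.

Let $v$ be a subsolution that equals $u$ outside a compact subset of $B_R$, where $R>1$. Put $E=A^v\cap\overline{B_R}$. By the maximum principle, $\max_Ev<1$. Fix $b_1\in(a,1)$. Take $\gamma_1\in(n-3,\beta)$ so close to $n-3$ that $q(b)>\gamma_1/b$ on $[a,b_1]$. We consider the barriers
\[
\Phi(x)=1-\Bigl(\frac b{\dist(x,J_s)}\Bigr)^\gamma,\qquad J_s=\{0\}\times(-\infty,s],
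\]
and move the parameters continuously in three stages:
\begin{enumerate}
\item[(1)] $b=a$, $\gamma=\beta$, and $s$ increases from a large negative value to $R$;
\item[(2)] $b=a$, $s=R$, and $\gamma$ decreases from $\beta$ to $\gamma_1$;
\item[(3)] $\gamma=\gamma_1$, $s=R$, and $b$ increases from $a$ to $b_1$.
\end{enumerate}
At the start, $v<\Phi$ on $E$. On $E\cap\partial B_R$ we have $|y|\ge1$, and so $v=u<\Phi$ there for all parameters.

Suppose that $\max_E(v-\Phi)$ reaches zero at some stage, at a point $x^0=(y^0,t^0)$. Then $x^0\in B_R$. In stage (1), let $p\in J_s$ be the point nearest to $x^0$, and set $\varphi=1-(a/|x-p|)^\beta$. Then $\varphi\ge\Phi$ with equality at $x^0$, and $\Delta\varphi<0$ because $\beta>n-2$. In stages (2) and (3), set $\varphi=\Phi$. In $B_R$ this equals $1-(b/|y|)^\gamma$, and $\Delta\varphi<0$ because $\gamma>n-3$.

In every case, Definition~\ref{def.sub} gives $v(x^0)=0$ and $|\nabla\varphi(x^0)|\ge Q(x^0)$. Hence $\dist(x^0,J_s)=b$ and $\gamma/b\ge Q(x^0)$. In stages (1) and (2) we have $|y^0|\le a$, so $Q(x^0)=\Lambda>\gamma/b$. In stage (3) we have $Q(x^0)=q(b)>\gamma/b$. Both are contradictions.

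It follows that $v\le(1-(b_1/|y|)^{\gamma_1})^+$ in $B_R$. Letting $\gamma_1\to n-3$ and then $b_1\to1$, we obtain $v\le u$.
\end{proof}

\section{Proof of Theorem~\ref{thm.III}}\label{sec.III}

With the density estimates in hand, we can follow the scheme used for minimizers in \cite{Wei99,Vel23}. We check that each step needs only outward minimality and the subsolution property. The following published results will be used.

\smallskip\noindent\emph{Flatness implies regularity} \cite{DS11}. Let $u$ be a viscosity solution of \eqref{eq.problem} in $B_1$, with $0\in F^u$ and $Q(0)=1$. There is $\bar\varepsilon=\bar\varepsilon(n,\beta)>0$ such that, if $[Q]_{C^{0,\beta}(B_1)}\le\bar\varepsilon$ and
\[
(x_n-\bar\varepsilon)^+\le u\le(x_n+\bar\varepsilon)^+\quad\text{in }B_1,
\]
then $F^u$ is a $C^{1,\alpha}$ hypersurface in $B_{1/2}$. Here a viscosity solution is a continuous $u\ge0$, harmonic in $\{u>0\}$, with the following property. If $\varphi\in C^2$ vanishes at $x^0\in F^u$ with $\nabla\varphi(x^0)\ne0$, and $\varphi^+$ touches $u$ there from above (from below), then $|\nabla\varphi(x^0)|\ge Q(x^0)$ (respectively, $\le Q(x^0)$). For constant $Q$, such a hypersurface is smooth \cite{KN77}.

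\smallskip\noindent\emph{Stable cones} \cite{CJK04,JS15}. Let $2\le k\le4$. Let $v$ be a solution in $\R^k$ with $Q\equiv1$, homogeneous of degree one, whose positivity set is a connected cone with smooth cross-section and outer normal $\nu$. If
\begin{equation}\label{eq.stable}
\int_{\{v>0\}}|\nabla f|^2\dd x+\int_{\partial\{v>0\}}v_{\nu\nu}f^2\dd\cH^{k-1}\ge0
\end{equation}
for all $f\in C_c^\infty(\R^k\setminus\{0\})$, then $v=(x\cdot e)^+$ for a unit vector $e$.

\begin{proof}[Proof of Theorem~\ref{thm.III}]
The statement is local, so we may assume $\Lambda^2/\lambda^2<n/(n-2)$. We use only that $u$ is an outward minimizing subsolution. Call a point of $F^u$ \emph{regular} if $F^u$ is a $C^{1,\alpha}$ hypersurface near it for some $\alpha>0$. Let $\Sigma^u$ be the relatively closed set of the other points of $F^u$.

\smallskip\noindent\emph{Step 1. $u$ is a viscosity solution.}
Let $\varphi(x^0)=0$ and $\nabla\varphi(x^0)\ne0$. If $\varphi^+$ touches $u$ from above at $x^0\in F^u$, apply Definition~\ref{def.sub} to $(1+\tau)\varphi-K\varphi^2$ with $K$ large, and let $\tau\to0$.

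Suppose that $\varphi^+$ touches from below and $|\nabla\varphi(x^0)|>Q(x^0)$. Let
\[
\psi=(1-\tau)\varphi+K\varphi^2-|x-x^0|^2+\delta .
\]
For small $\tau$ and large $K$, in a small ball around $x^0$ we have $\Delta\psi>0$, $|\nabla\psi|>Q$ and $\psi\le u-|x-x^0|^2+\delta$. For small $\delta>0$, the function $f=(\psi-u)^+$ is nonzero and compactly supported in this ball. The left-hand side of \eqref{eq.outward} equals
\[
-2\int f\Delta\psi-\int|\nabla f|^2+\int_{Z^u\cap\{f>0\}}Q^2 .
\]
This is negative, because $\nabla f=\nabla\psi$ on $Z^u\cap\{f>0\}$. We have reached a contradiction.

\smallskip\noindent\emph{Step 2. Blow-up limits.}
Let $\mathcal G$ be the class of outward minimizing subsolutions in $\R^n$ with $Q\equiv1$ and nonempty free boundary. Consider rescalings
\[
u_j(x)=\frac{u(x_j+r_jx)}{Q(x_j)r_j},
\]
where $r_j\to0$ and the points $x_j\in F^u$ stay in a compact subset of $\Omega$. By Lemma~\ref{lem.measure}(iii) and \eqref{eq.main}, a subsequence converges locally uniformly, and weakly in $W^{1,2}_{\rm loc}$, to some $u_0\not\equiv0$. By Proposition~\ref{prop.compact}, $A^{u_j}\to A^{u_0}$, so the subsolution property passes to the limit. Inequality \eqref{eq.outward} also passes to the limit, since $\chi_{Z^{u_j}}\to\chi_{Z^{u_0}}$ almost everywhere. Thus $u_0\in\mathcal G$. The same argument applies to any sequence in $\mathcal G$ whose free boundaries contain the origin.

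Suppose that $\{u_0>0\}$ is a half-space up to a null set. By \eqref{eq.main}, $F^{u_0}$ is then a hyperplane. So $u_0$ is a multiple of $(x\cdot e)^+$, and the multiple is one by Step~1. Since $A^{u_j}\to A^{u_0}$, the flatness theorem applies to $u_j$ for large $j$. This has two consequences.
\begin{enumerate}
\item[(a)] Along the convergent sequences above, limits of singular points are singular.
\item[(b)] Every point of the reduced boundary of $Z^u$ is regular. By \eqref{eq.main}, $F^u$ is the essential boundary of $Z^u$, and so $\cH^{n-1}(\Sigma^u)=0$.
\end{enumerate}
Near a regular point, \eqref{eq.main} shows that $u$ is positive on exactly one side of $F^u$. Schauder estimates and Step~1 then give $|\nabla u|=Q$ there.

\smallskip\noindent\emph{Step 3. Homogeneity.}
Let $w\in\mathcal G$. The bounded tensor
\[
(|\nabla w|^2+\chi_{\{w>0\}})I-2\nabla w\otimes\nabla w
\]
is divergence free outside $\Sigma^w$, because its normal component vanishes on the regular free boundary. A closed $\cH^{n-1}$-null set is removable for bounded divergence-free fields, so the tensor is divergence free in $\R^n$. This identity and the harmonicity of $w$ in $\{w>0\}$ give Weiss's formula \cite{Wei99}, \cite[Chapter~9]{Vel23}. If $0\in F^w$, the formula states that the bounded function
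\[
r\mapsto r^{-n}\int_{B_r}(|\nabla w|^2+\chi_{\{w>0\}})\dd x-r^{-n-1}\int_{\partial B_r}w^2\dd\cH^{n-1}
\]
has derivative $2r^{-n-2}\int_{\partial B_r}(x\cdot\nabla w-w)^2\dd\cH^{n-1}$. Hence every blow-up of $w$ at a free boundary point is homogeneous of degree one.

\smallskip\noindent\emph{Step 4. Stability.}
Let $w\in\mathcal G$ and $0\le f\in C_c^\infty(\R^n\setminus\Sigma^w)$. Near the support of $f$, extend $w$ from $\{w>0\}$ to a smooth function $\bar w$ that is negative in $Z^w$. Use $(\bar w+tf)^+-w$, with small $t>0$, as the test function in \eqref{eq.outward}.

The set $\{w>0\}$ contributes $-2t\int_{F^w}f+t^2\int_{\{w>0\}}|\nabla f|^2$. The remaining contribution comes from a layer along $F^w$ of thickness
\[
tf+t^2\bigl(ff_\nu+\tfrac12w_{\nu\nu}f^2\bigr)+O(t^3).
\]
On $F^w$, harmonicity gives $w_{\nu\nu}=\Div\nu$. In normal coordinates, the integrand $|\nabla\bar w+t\nabla f|^2+1$ multiplied by the Jacobian is therefore $2-2tf_\nu+O(t^2)$. Adding the two contributions, we get
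\[
t^2\Bigl(\int_{\{w>0\}}|\nabla f|^2\dd x+\int_{F^w}w_{\nu\nu}f^2\dd\cH^{n-1}\Bigr)+O(t^3)\ge0 .
\]
So the bracket is nonnegative. Applying this to $\sqrt{f^2+\varepsilon^2}-\varepsilon$ and letting $\varepsilon\to0$ removes the sign condition on $f$.

\smallskip\noindent\emph{Step 5. Dimension reduction.}
Suppose that some member of $\mathcal G$ has a singular point. The compactness in Step~2, property (a) and Step~3 are the hypotheses of Federer's reduction principle \cite[Appendix~A]{Sim83}. It gives an integer $k\in\{1,\dots,n\}$ such that $\dim\Sigma^w\le n-k$ for all $w\in\mathcal G$. It also gives a homogeneous member of $\mathcal G$ of the form $v(x')$, with $x=(x',x'')\in\R^k\times\R^{n-k}$, whose singular set is exactly $\{x'=0\}$.

By (b), $k\ge2$. Step~4, with test functions $f(x')\xi(x''/\rho)$ and $\rho\to\infty$, shows that $v$ satisfies \eqref{eq.stable}. If $k\le4$, then each component of $\{v>0\}$ is a half-space. The free boundary is then a hyperplane, which is a contradiction. Hence $k\ge5$.

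We return to $u$. A blow-up at a point of $\Sigma^u$ belongs to $\mathcal G$ and is singular at the origin, by (a). So $\Sigma^u=\varnothing$ if $n\le4$. Let $n\ge5$, and suppose that $\cH^s(\Sigma^u)>0$ for some $s>n-5$. Blow up at a point where $\Sigma^u$ has positive upper density with respect to the Hausdorff content $\cH^s_\infty$. By (a) and the upper semicontinuity of $\cH^s_\infty$ on compact sets, we obtain $w\in\mathcal G$ with $\cH^s(\Sigma^w)>0$. This contradicts $\dim\Sigma^w\le n-5$.
\end{proof}

\end{document}
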